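\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\fff}{\varphi}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Good and bad mixing rates]{Good and bad mixing rates for ergodic averages along sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Conze, a transformation with Lebesgue spectrum satisfies the pointwise ergodic theorem along every set of integers of positive lower density. We show that this fails for mixing transformations, and we find the rate of mixing which is needed. Correlations bounded by a nonincreasing sequence $\veps(n)$ force almost everywhere convergence when $\sum \veps(n)/(n\log n)$ is finite. When this series diverges and $\veps$ decays more slowly than every power, the averages may diverge almost everywhere along a set of density $1/2$.
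\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a probability space and let $T$ be an invertible measure preserving transformation of $X$. For an infinite set $A\subset\NN=\{1,2,\dots\}$ and for $f\in L^1(\mu)$, write $A(N)=\card(A\cap[1,N])$ and
$$M_{A,N}f(x)=\frac1{A(N)}\sum_{n\in A,\ n\leq N}f(T^nx).$$
For $f\in L^2(\mu)$, the correlations of $f$ are the numbers $c_f(n)=\int (f\circ T^n)\overline f\,d\mu$. We ask how fast $c_f(n)$ has to decay if we want $M_{A,N}f$ to converge almost everywhere for \emph{every} set $A$ of positive lower density, that is, with $\liminf_N A(N)/N>0$.

For convergence in norm no rate is needed. Blum and Hanson \cite{BH} proved that $T$ is mixing if and only if $M_{A,N}f\to\int f\,d\mu$ in $L^2$ for all $f\in L^2$ and all infinite sets $A$. The pointwise analogue fails for general sets $A$, as was shown by Krengel \cite{Kr} and by Friedman and Ornstein \cite{FO}. On the other hand, Conze \cite{Co} proved that it holds for all sets of positive lower density when $T$ has Lebesgue spectrum. This leaves the problem of whether mixing is enough in Conze's theorem and, if it is not, of how much more is required. We have not found an answer in the literature; related results on weighted and subsequential averages are in \cite{BL,BLRT,LRR}.

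The classical sufficient condition comes from the second moment method of Davenport, Erd\H os and LeVeque \cite{DEL} (see also Lyons \cite{Ly88}). It asks for $\sum_n|c_f(n)|/n<+\infty$, and so covers correlations of size $(\log n)^{-\beta}$ for $\beta>1$. Our first result replaces $\log n$ by $\log\log n$. Throughout the paper, a \emph{rate} is a nonincreasing function $\veps:\NN\to(0,+\infty)$.

\begin{theorem}\label{thm:good}
Let $\veps$ be a rate such that
\begin{equation}\label{eq:series}
\sum_{n\geq2}\frac{\veps(n)}{n\log n}<+\infty,
\end{equation}
and let $f\in L^2(\mu)$ satisfy $\re c_f(n)\leq\veps(n)$ for all $n\geq1$. Then, for every bounded complex sequence $(a_n)$,
$$\frac1N\sum_{n=1}^Na_nf(T^nx)\longrightarrow0\quad\text{for almost every }x.$$
\end{theorem}

Only a one-sided bound on the correlations is used. We deduce the following extension of Conze's theorem.

\begin{corollary}\label{cor:good}
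Suppose that the functions which satisfy the assumption of Theorem \ref{thm:good}, each with its own rate, span a dense subspace of $\{f\in L^2(\mu);\ \int f\,d\mu=0\}$. Then $M_{A,N}f\to\int f\,d\mu$ almost everywhere, for all $f\in L^1(\mu)$ and all sets $A$ of positive lower density.
\end{corollary}

Our second result says that mixing is not enough, and that \eqref{eq:series} is the right condition.

\begin{theorem}\label{thm:bad}
Let $\veps$ be a rate for which the series \eqref{eq:series} diverges, and assume that $n^\delta\veps(n)\to+\infty$ for every $\delta>0$. There exist a mixing system $(X,\mu,T)$, a set $E\subset X$ of measure $1/2$ and a set $A\subset\NN$ of density $1/2$ such that
$$\left|\mu(E\cap T^{-n}E)-\mu(E)^2\right|\leq\veps(n)\quad\text{for all }n\geq1$$
and, for almost every $x$,
$$\limsup_NM_{A,N}\mathbf 1_E(x)=1,\qquad\liminf_NM_{A,N}\mathbf 1_E(x)=0.$$
\end{theorem}

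The growth assumption is a mild one: it is satisfied by $\veps(n)+1/\log(n+1)$, and adding this term does not change the nature of the series. In particular, the rate $(\log\log n)^{-\beta}$ guarantees convergence along all sets of positive lower density if and only if $\beta>1$.

The series \eqref{eq:series} has appeared before, in the work of Lyons \cite{Ly86} on the Fourier decay of measures which charge the set of non-normal numbers. That problem concerns lacunary sequences and the characters of the circle. Here the sequences are dense, have no arithmetic structure, and the system is arbitrary.

Finally, we may let the density of $A$ tend slowly to zero. The next statement interpolates between \eqref{eq:series}, when $\psi$ is constant, and the classical condition, when $\psi(n)$ is of order $\log n$.

\begin{theorem}\label{thm:thin}
Let $\psi:\NN\to[1,+\infty)$ be nondecreasing, with $\psi(n)=O(\log n)$ and $\psi(n^2)=O(\psi(n))$. Let $\veps$ be a rate such that
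$$\sum_{n\geq2}\frac{\veps(n)\psi(n)}{n\log n}<+\infty,$$
and let $f\in L^\infty(\mu)$ satisfy $\re c_f(n)\leq\veps(n)$ for all $n\geq 1$. If $A(N)\geq N/\psi(N)$ for all large $N$, then $M_{A,N}f\to0$ almost everywhere.
\end{theorem}

Let us indicate where the second logarithm comes from. Between $N$ and $N^2$ there are about $\log N$ dyadic scales, and the second moment method pays $\veps(N)$ for each of them. But each average is sensitive, on the whole, to a bounded number of frequencies, and Dirichlet's box principle can align about $\log N$ frequencies at once with an integer smaller than $N$. So it suffices to pay $\veps(N)$ once for all these scales. Conversely, much more than $\log N$ random frequencies cannot be aligned, and this is what makes the construction of Theorem \ref{thm:bad} possible.

\section{Useful lemmas}

We write $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$. The fractional part of $t$ is $\{t\}$ and its distance to the nearest integer is $\|t\|$.

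The first two lemmas serve for the convergence theorems. In both of them, $\veps$ is a rate, $L\geq2$ is an integer, and $\sigma$ is a finite positive measure on $\TT$ whose coefficients $\hat\sigma(n)=\int e(nt)\,d\sigma(t)$ satisfy $\re\hat\sigma(n)\leq\veps(n)$ for $n\geq1$. We put
$$\Delta_\sigma(L)=\veps(L)+\frac{128\,\sigma(\TT)}L.$$

\begin{lemma}\label{lem:dirichlet}
Let $U$ be a union of $Z$ arcs, each of length at most $1/(8L^3)$. If $8^Z\leq64L$, then $\sigma(U)\leq2\Delta_\sigma(L)$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_Z$ be the centres of the arcs, and cut $\TT$ into eight equal parts. By the box principle there is a set $H\subset\{1,\dots,L^3\}$, of cardinality $h\geq L^38^{-Z}\geq L^2/64$, such that for each $j$ all the points $mt_j$, $m\in H$, fall in the same part. For $t\in U$, the points $mt$, $m\in H$, then lie in an arc of length $1/4$. Hence $D(t)=h^{-1}\sum_{m\in H}e(mt)$ satisfies $|D|^2\geq1/2$ on $U$. At most $2Lh$ pairs $(m,m')\in H^2$ have $|m-m'|<L$, so that
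\[\frac{\sigma(U)}2\leq\int|D|^2d\sigma=\frac1{h^2}\sum_{m,m'\in H}\re\hat\sigma(m-m')\leq\veps(L)+\frac{2L\,\sigma(\TT)}h\leq\Delta_\sigma(L).\qedhere\]
\end{proof}

A trigonometric polynomial need not be concentrated on a few arcs. We reduce to that case by choosing the arcs at random.

\begin{lemma}\label{lem:sampling}
For $1\leq k\leq K$, let $P_k(t)=\sum_{n=1}^{N_k}w_k(n)e(nt)$, where $N_k\geq8L^3$ and $N_k\sum_n|w_k(n)|^2\leq1$. Set $\gamma=\min\left(1,\frac{\log L}{60K}\right)$. Then
$$\int_\TT\min\Big(1,\sum_{k=1}^K|P_k|^2\Big)d\sigma\leq\frac8\gamma\,\Delta_\sigma(L).$$
\end{lemma}

\begin{proof}
Let $F=\sum_k|P_k|^2$. For each $k$, let $\mathcal I_k$ be a partition of $\TT$ into $N_k$ equal arcs, and put $m_{k,I}=\min(1,\sup_I|P_k|^2)$ for $I\in\mathcal I_k$. As in Gallagher's proof of the large sieve \cite{Ga}, we have
$$\sup_I|P_k|^2\leq N_k\int_I|P_k|^2+2\int_I|P_kP_k'|.$$
Since $\|P_k'\|_2\leq2\pi N_k\|P_k\|_2$, summing over $I$ gives $\sum_{I}m_{k,I}\leq1+4\pi\leq14$.

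Select the pairs $(k,I)$ independently, each with probability $\gamma m_{k,I}$. Let $Z$ be the number of selected pairs, let $U$ be the union of the selected arcs, and let $\mathcal G$ be the event $\{Z\leq2+28\gamma K\}$. On $\mathcal G$ we have $8^Z\leq64e^{60\gamma K}\leq64L$, so that $\sigma(U)\leq2\Delta_\sigma(L)$ by Lemma \ref{lem:dirichlet}.

Fix $t\in\TT$ and let $I_k\in\mathcal I_k$ be the arc containing $t$. The event $\{t\in U\}$ is the disjoint union of the events $\mathcal E_k$: ``$k$ is the least index for which $(k,I_k)$ is selected''. If $\PP(\mathcal E_k)>0$, independence gives $\EE(Z\,|\,\mathcal E_k)\leq1+14\gamma K$, and so $\PP(\mathcal G\,|\,\mathcal E_k)\geq1/2$. Moreover $\sum_km_{k,I_k}\geq\min(1,F(t))$. Therefore
$$\PP(\mathcal G\cap\{t\in U\})\geq\frac12\PP(t\in U)\geq\frac12\left(1-e^{-\gamma\min(1,F(t))}\right)\geq\frac\gamma4\min(1,F(t)).$$
Integrating with respect to $\sigma$, we obtain
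\[\frac\gamma4\int\min(1,F)\,d\sigma\leq\EE\big(\mathbf 1_{\mathcal G}\,\sigma(U)\big)\leq2\Delta_\sigma(L).\qedhere\]
\end{proof}

The next two lemmas serve for the counterexample. Let $\Omega=\{-1,1\}^\ZZ$ and let $T$ be the shift on $\Omega$. For a finite set $S\subset\{0,1,2,\dots\}$, put $\chi_S(x)=\prod_{k\in S}x_k$. If $\nu$ is an invariant probability measure on $\Omega$ and $n\geq0$, we write
$$m_\nu(S)=\int\chi_S\,d\nu,\qquad C_\nu(S,S',n)=\int\chi_S\cdot(\chi_{S'}\circ T^n)\,d\nu,\qquad c_\nu(n)=\int x_0x_n\,d\nu.$$
Note that $m_\nu(S)=C_\nu(S,\emptyset,0)$ and $c_\nu(n)=C_\nu(\{0\},\{0\},n)$. We denote by $\mathcal M$ the set of invariant probability measures $\nu$ which are preserved by $x\mapsto-x$ and such that, for all $S,S'$, the difference $C_\nu(S,S',n)-m_\nu(S)m_\nu(S')$ tends to zero exponentially fast. For $\nu\in\mathcal M$, we have $m_\nu(S)=0$ whenever $\card S$ is odd.

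We shall imitate a measure of $\mathcal M$ by codings of circle rotations. Let $Q\geq2$ be an integer. To each $\theta\in[1/(2Q),1/Q]$ we attach the even integer $q=2\lceil1/(2\theta)\rceil$, which satisfies
\begin{equation}\label{eq:q}
Q\leq q\leq2Q,\qquad0\leq q\theta-1<2/Q.
\end{equation}
A \emph{$Q$-pattern} is a pair $s=(\theta,u)$, where $\theta$ is as above and $u:\TT\to\{-1,1\}$ is constant on each arc $[j/q,(j+1)/q)$ and satisfies $u(\fff+1/2)=-u(\fff)$. We let $\nu_s$ be the law of $(u(\fff+n\theta))_{n\in\ZZ}$ when $\fff$ is uniform on $\TT$.

\begin{lemma}\label{lem:balance}
Let $(\theta,u)$ be a $Q$-pattern and let $\fff\in\TT$. The sum of $u(\fff+n\theta)$ over $r$ consecutive integers $n$ has absolute value at most $8r/Q+2Q$.
\end{lemma}

\begin{proof}
We have $u(\fff+n\theta)=v\big(n+\lfloor q\fff+n(q\theta-1)\rfloor\big)$, where $v(j)=u(j/q)$ is $q$-periodic with zero mean. When $n$ runs over $q$ consecutive integers, \eqref{eq:q} shows that the argument of $v$ takes $q$ distinct values among $q+4$ consecutive integers. The corresponding sum is thus at most $8$ in absolute value. It remains to cut the range into blocks of length $q$ and a remainder.
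\end{proof}

\begin{lemma}\label{lem:pattern}
Let $\nu\in\mathcal M$ and $\ell\geq1$. There is a constant $C$ with the following property. For every $Q\geq2$, there exists a random $Q$-pattern $s$ such that the measure $\bar\nu=\EE\nu_s$ satisfies
\begin{align}
|C_{\bar\nu}(S,S',n)-C_\nu(S,S',n)|&\leq CQ^{-1/4}&&\text{for } S,S'\subset[0,\ell)\text{ and } n\geq0,\label{eq:pattern1}\\
|c_{\bar\nu}(n)|&\leq2Q^2/n&&\text{for } n\geq1.\label{eq:pattern2}
\end{align}
\end{lemma}

\begin{proof}
Take independent variables $\theta$, $y$ and $\fff$, with $\theta$ uniform on $[1/(2Q),1/Q]$, $y$ of law $\nu$ and $\fff$ uniform on $\TT$. Define $u(t)=y_{\lfloor qt\rfloor}$ and $u(t+1/2)=-u(t)$ for $0\leq t<1/2$, and let $s=(\theta,u)$. Then $\bar\nu$ is the law of the sequence $x_n=u(\fff+n\theta)$. We have
$$x_n=\pm y_{h_n},\qquad h_n=\left\lfloor\tfrac q2\{2\fff+2n\theta\}\right\rfloor,$$
where the sign and $h_n$ depend only on $(\theta,\fff)$.

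Call the window $[n,n+r)$ regular if the sign is constant on it and if $h_{n+j}=h_n+j$ for $0\leq j<r$. By \eqref{eq:q}, this happens as soon as $\{q(\fff+n\theta)\}<1-2r/Q$ and the arc $[\fff+n\theta,\fff+(n+r)\theta]$ avoids $0$ and $1/2$. So a window of length $r$ is regular with probability at least $1-4r/Q$.

Suppose first that $n\leq Q^{1/2}$. Given $(\theta,\fff)$ such that $[0,n+\ell)$ is regular, the restrictions of $x$ and $y$ to this window have the same law, because $\nu$ is invariant and symmetric. This proves \eqref{eq:pattern1} in this range.

Suppose now that $n>Q^{1/2}$. The variable $2n\theta$ is uniform on an interval of length $n/Q>Q^{-1/2}$, whence
$$\PP\big(\|2n\theta\|\leq Q^{-3/4}\big)\leq2Q^{-3/4}(1+Q^{1/2})\leq4Q^{-1/4}.$$
Outside an event of probability $O(Q^{-1/4})$, depending only on $(\theta,\fff)$, the windows $[0,\ell)$ and $[n,n+\ell)$ are therefore regular and
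$$|h_n-h_0|\geq\tfrac q2\|2n\theta\|-1\geq\tfrac12Q^{1/4}-1.$$
For such $(\theta,\fff)$, the conditional expectation of $\chi_S(x)\chi_{S'}(T^nx)$ is $m_\nu(S)m_\nu(S')+O(Q^{-1/4})$, since $\nu\in\mathcal M$. The two signs play no role in the main term, because $m_\nu$ vanishes on sets of odd cardinality. The same estimate holds for $C_\nu(S,S',n)$, and \eqref{eq:pattern1} follows.

To get \eqref{eq:pattern2}, fix $y$ and $q$. This determines $u$, and $c_{\nu_s}(n)=\rho(n\theta)$ with $\rho(t)=\int_\TT u(\fff)u(\fff+t)\,d\fff$. The function $\rho$ is bounded by $1$ and has zero mean. So the integral of $\rho(n\theta)$ over the interval of those $\theta$ which correspond to $q$ is at most $1/n$ in absolute value. There are at most $Q$ values of $q$, and the density of $\theta$ is $2Q$.
\end{proof}

\section{Averages along dense sets - I}

This section contains the proofs of Theorems \ref{thm:good} and \ref{thm:thin}. Both rest on the following maximal inequality, in which about $\log L$ averages cost no more than a single one.

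\begin{lemma}\label{lem:maximal}
Let $\veps$ be a rate and let $f\in L^2(\mu)$ satisfy $\re c_f(n)\leq\veps(n)$ for $n\geq 1$. Let $L\geq2$ be an integer and $\Lambda>0$. For $1\leq k\leq K$, let $w_k$ be supported on $\{1,\dots,N_k\}$, with $N_k\geq8L^3$ and $N_k\sum_n|w_k(n)|^2\leq\Lambda$. Put $W_kf=\sum_nw_k(n)f\circ T^n$. Then, for all $\lambda>0$,
$$\mu\Big(\max_{k\leq K}|W_kf|>\lambda\Big)\leq\frac{64\Lambda}{\lambda^2}\max\Big(1,\frac{60K}{\log L}\Big)\Big(\veps(L)+\frac{128\|f\|_2^2}L\Big).$$
\end{lemma}

\begin{proof}
By homogeneity we may take $\Lambda=1$. Let $\sigma$ be the spectral measure of $f$, so that $\hat\sigma(n)=c_f(n)$. With $P_k$ as in Lemma \ref{lem:sampling}, let $F=\sum_k|P_k|^2$ and $\Theta=\int\min(1,F)\,d\sigma$. Write $f=g+h$, where $g$ is the spectral projection of $f$ on the set $\{F>1\}$. The spectral theorem gives
$$\|g\|_2^2=\sigma(F>1)\leq\Theta,\qquad\sum_k\|W_kh\|_2^2=\int_{\{F\leq1\}}F\,d\sigma\leq\Theta.$$
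The second bound yields $\mu(\max_k|W_kh|>\lambda/2)\leq4\Theta/\lambda^2$. For $g$, the Cauchy--Schwarz inequality gives
$$|W_kg|^2\leq\frac1{N_k}\sum_{n=1}^{N_k}|g|^2\circ T^n,$$
and the maximal ergodic inequality for $|g|^2$ yields $\mu(\max_k|W_kg|>\lambda/2)\leq4\Theta/\lambda^2$. We add these two estimates and bound $\Theta$ by Lemma \ref{lem:sampling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
We may assume that $|a_n|\leq1$. Fix $b>1$ and put
$$N_k=\lceil b^k\rceil,\qquad w_k(n)=\frac{a_n}{N_k}\mathbf 1_{[1,N_k]}(n),\qquad L_i=\big\lfloor b^{2^i/4}\big\rfloor.$$
For large $i$, Lemma \ref{lem:maximal} applies to the $K=2^i$ indices $k\in[2^i,2^{i+1})$, with $L=L_i$ and $\Lambda=1$. The ratio $K/\log L_i$ stays bounded. Hence
\begin{equation}\label{eq:block}
\mu\Big(\max_{2^i\leq k<2^{i+1}}|W_kf|>\lambda\Big)\leq\frac{C\Lambda}{\lambda^2}\Big(\veps(L_i)+\frac1{L_i}\Big),
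\end{equation}
where $C$ depends only on $b$ and $\|f\|_2$. The sum of $1/(n\log n)$ over $L_{i-1}<n\leq L_i$ tends to $\log2$, and $\veps(n)\geq\veps(L_i)$ in this range. Thus \eqref{eq:series} implies $\sum_i\veps(L_i)<+\infty$. By the Borel--Cantelli lemma, $W_kf\to0$ almost everywhere.

For $N_k\leq N<N_{k+1}$,
$$\Big|\frac1N\sum_{n=1}^Na_nf\circ T^n\Big|\leq|W_kf|+\frac1{N_k}\sum_{N_k<n\leq N_{k+1}}|f|\circ T^n.$$
By Birkhoff's theorem, the last term tends almost everywhere to $(b-1)f^*$, where $f^*$ is the (finite) limit of the ergodic averages of $|f|$. It remains to let $b$ decrease to $1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:good}]
Let $d>0$ be the lower density of $A$. Theorem \ref{thm:good} with $a_n=\mathbf 1_A(n)$ gives the conclusion for all $f'$ in the linear span of the constants and of the functions of the statement. This span is dense in $L^1(\mu)$. For $f\in L^1(\mu)$ we then have, almost everywhere,
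$$\limsup_N\Big|M_{A,N}f-\int f\,d\mu\Big|\leq\frac1d\lim_N\frac1N\sum_{n=1}^N|f-f'|\circ T^n+\|f-f'\|_1.$$
The integral of the right-hand side is $(1+1/d)\|f-f'\|_1$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Fix $b>1$ and keep the same $L_i$. This time $N_k$ is the $\lceil b^k\rceil$-th element of $A$ and $w_k=\mathbf 1_{A\cap[1,N_k]}/A(N_k)$. For large $k$ we have $N_k\sum_nw_k(n)^2\leq\psi(N_k)$, and also $b^k\leq N_k\leq b^{2k}$ because $\psi(n)=O(\log n)$. If $i$ is large and $k<2^{i+1}$, it follows that $N_k\leq L_{i-1}^{64}$, so that $\psi(N_k)\leq C'\psi(L_{i-1})$. Thus \eqref{eq:block} holds with $\Lambda=C'\psi(L_{i-1})$. For large $i$,
$$\psi(L_{i-1})\veps(L_i)\leq2\sum_{L_{i-1}<n\leq L_i}\frac{\veps(n)\psi(n)}{n\log n},$$
and $\sum_i\psi(L_{i-1})/L_i$ converges. Hence $M_{A,N_k}f\to0$ almost everywhere. Since $A(N_{k+1})/A(N_k)\to b$, we get $\limsup_N|M_{A,N}f|\leq(b-1)\|f\|_\infty$ almost everywhere, and we let $b$ decrease to $1$.
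\end{proof}

\section{Averages along dense sets - II}

We now prove Theorem \ref{thm:bad}. Fix a rate $\veps$ as in its statement. Replacing $\veps$ by $\min(\veps,1)$, we assume that $\veps\leq1$.

The system is a limit of stationary processes, each of which is built by repeating long typical words of the previous one. This general scheme is familiar from cutting and stacking constructions (see \cite{Sh}). Here the repetitions are driven by many rotations with independent random angles. The next lemma is the inductive step.

\begin{lemma}\label{lem:step}
Let $\nu\in\mathcal M$, $\ell,n_0\in\NN$ and $\eta\in(0,1/2)$. There exist $\nu'\in\mathcal M$, an integer $n_1>n_0$ and signs $a_n\in\{-1,1\}$, $n_0<n\leq n_1$, such that
\begin{enumerate}[\rm(a)]
\item $|C_{\nu'}(S,S',n)-C_\nu(S,S',n)|\leq\eta$ for all $S,S'\subset[0,\ell)$ and all $n\geq0$;
\item $|c_{\nu'}(n)-c_\nu(n)|\leq\eta\,\veps(n)$ for all $n\geq1$;
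\item for all $x$ in a set of $\nu'$-measure at least $1-\eta$, there are $N,N'\in(n_0,n_1]$ with
$$\sum_{n_0<n\leq N}a_nx_n\geq(1-\eta)N,\qquad\sum_{n_0<n\leq N'}a_nx_n\leq-(1-\eta)N';$$
\item $\big|\sum_{n_0<n\leq N}a_n\big|\leq1+\eta N$ for all $N\in(n_0,n_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $S$ and $S'$ always denote subsets of $[0,\ell)$.

\medskip
\noindent\textsc{Step 1: the parameters.}
Let $\bar\nu$ be given by Lemma \ref{lem:pattern}. By \eqref{eq:pattern1} and \eqref{eq:pattern2}, the difference $|c_{\bar\nu}(n)-c_\nu(n)|$ is at most $CQ^{-1/4}$ for $n\leq Q^3$ and at most $2n^{-1/3}+|c_\nu(n)|$ for $n>Q^3$. Recall that $c_\nu$ decays exponentially, that $\veps$ is nonincreasing and that $n^{1/12}\veps(n)\to+\infty$. We can therefore fix $Q\geq16/\eta$ so large that
\begin{equation}\label{eq:choiceQ}
\sup_{S,S',n\geq0}|C_{\bar\nu}(S,S',n)-C_\nu(S,S',n)|\leq\frac\eta{10},\qquad\sup_{n\geq1}\frac{|c_{\bar\nu}(n)-c_\nu(n)|}{\veps(n)}\leq\frac\eta2.
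\end{equation}
We then fix an integer $B\geq4/\eta$ and an even integer $J\geq16Q/\eta^2$, and we set
$$R_i=B^{2^{i+2}J}\qquad(i\geq1).$$
Since $R_{i+1}=R_i^2$, the sum of $\veps(n)/(n\log n)$ over $R_i<n\leq R_{i+1}$ is at most $\veps(R_i)\log2$. Consequently
\begin{equation}\label{eq:diverge}
\sum_{i\geq1}\veps(R_{i+1})=+\infty.
\end{equation}

\medskip
\noindent\textsc{Step 2: the patterns.}
For each $i\geq1$, let $\mathcal P_i$ be a list of $2^i$ independent copies of the random pattern of Lemma \ref{lem:pattern}, and let $\nu_i=2^{-i}\sum_{s\in\mathcal P_i}\nu_s$. Put
$$d_i(n)=\max_{S,S'}|C_{\nu_i}(S,S',n)-C_{\bar\nu}(S,S',n)|\leq2.$$
By Hoeffding's inequality \cite{Ho}, the average of $M$ independent variables with values in $[-1,1]$ deviates from its mean by more than $t$ with probability at most $2e^{-Mt^2/2}$. Choose $D$ so large that
$$2\cdot4^\ell\sum_{i\geq1}\sum_{n\geq0}e^{-D^2(i+\log(n+2))/2}<1.$$
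We can then fix the lists $\mathcal P_i$ in such a way that
\begin{equation}\label{eq:hoeffding}
d_i(n)\leq D\sqrt{\frac{i+\log(n+2)}{2^i}}\qquad\text{for all }i\geq1,\ n\geq0.
\end{equation}
We claim that there is a constant $C_1$ such that
\begin{equation}\label{eq:key}
\sum_{i\geq1}\veps(R_{i+1})\Big(1-\frac1{R_i}\Big)^nd_i(n)\leq C_1\veps(n)\qquad\text{for all }n\geq1.
\end{equation}
Indeed, let $i(n)$ be the least $i\geq1$ with $R_{i+1}\geq n$. Then $\log(n+2)\leq C_02^{i(n)}$, where $C_0=9J\log B$. For $i\geq i(n)$ we have $\veps(R_{i+1})\leq\veps(n)$, so by \eqref{eq:hoeffding} these indices contribute at most
$$D\,\veps(n)\sum_{i\geq i(n)}\Big(\sqrt{i2^{-i}}+\sqrt{C_02^{i(n)-i}}\Big)=O(\veps(n)).$$
There are fewer than $n$ other indices, and they satisfy $R_i<\sqrt n$. They contribute at most $2ne^{-\sqrt n}=O(\veps(n))$. This proves \eqref{eq:key}.

\medskip
\noindent\textsc{Step 3: the measure $\nu'$.}
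Let $i_0$ be a large integer and put $R=R_{i_0}$. By \eqref{eq:diverge}, there is $i_1\geq i_0$ such that $\Sigma=\sum_{i=i_0}^{i_1}\veps(R_{i+1})\geq4C_1/\eta$. Let $p_i=\veps(R_{i+1})/\Sigma$ for $i_0\leq i\leq i_1$. From now on, $i$ runs over this range, and $o(1)$ stands for a quantity which tends to zero as $i_0\to+\infty$, uniformly in $i_1$, $i$, $n$, $S$ and $S'$.

We consider the following independent stationary Markov chains, indexed by $\ZZ$.
\begin{itemize}
\item For each $i$, a chain on $\mathcal P_i\times\TT$ with the uniform law. At each step, with probability $1/R_i$ the state is drawn afresh from the uniform law. Otherwise the state $((\theta,u),\fff)$ moves to $((\theta,u),\fff+\theta)$. If the state at time $n$ is $((\theta,u),\fff)$, we put $Y^i_n=u(\fff)$.
\item A chain $(I_n)$ on $\{i_0,\dots,i_1\}$ with law $(p_i)$. At each step, with probability $1/R_{i_1}$ it is drawn afresh from this law. Otherwise it does not move.
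\end{itemize}
We define $\nu'$ as the law of the sequence $x_n=Y_n^{I_n}$. The map $\fff\mapsto\fff+1/2$ shows that $\nu'$ is symmetric. At each step, with a fixed positive probability, all the chains are drawn afresh together, and the future is then independent of the past. Hence $\nu'\in\mathcal M$.

Let $\pi_i(n)=\PP(I_0=I_n=i)(1-1/R_i)^n$ and $\pi(n)=\sum_i\pi_i(n)$. Then
\begin{equation}\label{eq:pi}
0\leq1-\pi(n)\leq\min\Big(1,\frac{2n}R\Big).
\end{equation}
By \eqref{eq:key} and the choice of $\Sigma$, and by \eqref{eq:hoeffding} for $n=0$, we have
\begin{equation}\label{eq:fluct}
\sum_i\pi_i(n)d_i(n)\leq\frac\eta4\,\veps(n)\quad\text{for }n\geq1,\qquad d_i(0)=o(1).
\end{equation}

\medskip
\noindent\textsc{Step 4: proof of {\rm(b)} and {\rm(a)}.}
The variables $Y^i_n$ have zero mean. Moreover $Y^i_0$ and $Y^{i'}_n$ are independent if $i\neq i'$, and also if $i=i'$ and we condition on a fresh draw of the $i$-th chain in $(0,n]$. Thus $c_{\nu'}(n)=\sum_i\pi_i(n)c_{\nu_i}(n)$. From \eqref{eq:pattern2}, \eqref{eq:pi} and \eqref{eq:fluct}, we get
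$$|c_{\nu'}(n)-c_{\bar\nu}(n)|\leq\sum_i\pi_i(n)d_i(n)+(1-\pi(n))|c_{\bar\nu}(n)|\leq\frac\eta4\,\veps(n)+\frac{4Q^2}{\max(n,R)}.$$
The last term is $o(1)\veps(n)$, because $\veps$ is nonincreasing and $n\veps(n)\to+\infty$. Together with \eqref{eq:choiceQ}, this gives (b) for $i_0$ large.

For (a), condition on the times at which the $i$-th chain is drawn afresh. Except with probability $2\ell/R$, none of them lies in $(0,\ell)\cup(n,n+\ell)$. Distinguishing according to whether one of them lies in $(0,n]$, we find
\begin{multline*}
\EE\big(\chi_S(Y^i)\chi_{S'}(T^nY^i)\big)=\Big(1-\frac1{R_i}\Big)^nC_{\nu_i}(S,S',n)\\
+\Big(1-\Big(1-\frac1{R_i}\Big)^n\Big)m_{\nu_i}(S)m_{\nu_i}(S')+o(1).
\end{multline*}
In the same way, for $i\neq i'$,
$$\EE\big(\chi_S(Y^i)\chi_{S'}(T^nY^{i'})\big)=m_{\nu_i}(S)m_{\nu_{i'}}(S')+o(1).$$
By \eqref{eq:choiceQ} and \eqref{eq:fluct}, each product $m_{\nu_i}(S)m_{\nu_{i'}}(S')$, with $i=i'$ or not, is within $\eta/5+o(1)$ of $m_\nu(S)m_\nu(S')$. Finally, the chain $(I_n)$ is constant on each of the windows $[0,\ell)$ and $[n,n+\ell)$ with probability $1-o(1)$. Altogether,
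$$\Big|C_{\nu'}(S,S',n)-\sum_i\pi_i(n)C_{\nu_i}(S,S',n)-(1-\pi(n))m_\nu(S)m_\nu(S')\Big|\leq\frac\eta5+o(1).$$
Replacing each $C_{\nu_i}(S,S',n)$ by $C_\nu(S,S',n)$ costs at most $\eta/4+\eta/10+o(1)$, by \eqref{eq:fluct} and \eqref{eq:choiceQ}. Replacing $m_\nu(S)m_\nu(S')$ by $C_\nu(S,S',n)$ costs $o(1)$, by \eqref{eq:pi} and because their difference decays exponentially. So (a) holds for $i_0$ large.

\medskip
\noindent\textsc{Step 5: the signs, and the proof of {\rm(c)} and {\rm(d)}.}
Put $n_*=B^{2^{i_0}J}$ and $n_1=B^{2^{i_1+1}J}$. We have $n_*>n_0$ for $i_0$ large, and we let $a_n=(-1)^n$ for $n_0<n\leq n_*$. For each $i$, there are $2^iJ$ pairs $(s,\tau)$ with $s=(\theta,u)\in\mathcal P_i$ and $\tau\in\frac1J\ZZ/\ZZ$. We number them by the integers $k=k(s,\tau)$ of $(2^iJ,2^{i+1}J]$, and we set
$$a_n=u(\tau+n\theta)\qquad\text{for }B^{k-1}<n\leq B^k.$$
These intervals form a partition of $(n_*,n_1]$. Those attached to $\mathcal P_i$ are contained in $[1,R_i^{1/2}]$.

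Condition on $I_0=i$ and on the pattern $s=(\theta,u)$ of the $i$-th chain at time $0$. Its phase $\fff$ at time $0$ is uniform. With probability at least $1-2R_i^{-1/2}$, neither this chain nor $(I_n)$ is drawn afresh in $[1,R_i^{1/2}]$, and then $x_n=u(\fff+n\theta)$ on this interval. Let
$$V=\bigcup_{j=0}^{q-1}\Big[\frac jq,\frac jq+\frac1J\Big),$$
which has measure at most $2Q/J\leq\eta^2/8$. By the maximal ergodic inequality for the rotation of angle $\theta$, with probability at least $1-\eta/2$ we have
$$\card\{1\leq n\leq N;\ \fff+n\theta\in V\}\leq\frac{\eta N}4\qquad\text{for all }N\geq1.$$
Suppose that these two events occur. Let $\tau=\lfloor J\fff\rfloor/J$ and $N=B^{k(s,\tau)}$. If $\fff+n\theta\notin V$, then $u(\fff+n\theta)=u(\tau+n\theta)$. Hence $a_nx_n=1$ for all but at most $\eta N/4$ integers of $(N/B,N]$, and
$$\sum_{n_0<n\leq N}a_nx_n\geq N-\frac{2N}B-\frac{\eta N}2\geq(1-\eta)N.$$
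As $J$ is even, we may also take $N'=B^{k(s,\tau+1/2)}$, for which the signs are reversed. This proves (c) for $i_0$ large.

Property (d) is clear for $N\leq n_*$. For $N>n_*$, the range $(n_*,N]$ meets at most $1+\log_2N$ of the intervals $(B^{k-1},B^k]$, and Lemma \ref{lem:balance} gives
$$\Big|\sum_{n_0<n\leq N}a_n\Big|\leq1+\frac{8N}Q+2Q(1+\log_2N).$$
Since $Q\geq16/\eta$, this is at most $1+\eta N$ for $i_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Start from the uniform Bernoulli measure $\mu_0\in\mathcal M$, with $n_0=1$ and $a_1=1$. Once $\mu_{j-1}$ and $n_{j-1}$ are known, apply Lemma \ref{lem:step} to them with
$$\ell_j=n_{j-1}+1,\qquad\eta_j=2^{-j-\ell_j}.$$
We obtain $\mu_j\in\mathcal M$, an integer $n_j$ and signs $a_n$ for $n_{j-1}<n\leq n_j$. Let $G_j$ be the set of all $x\in\Omega$ for which integers $N,N'$ as in (c) exist. It is nonempty and depends only on $x_1,\dots,x_{n_j}$. The inequalities of (c) force $n_{j-1}\leq\eta_j\min(N,N')$. In particular $n_j\geq2n_{j-1}$, and for $x\in G_j$,
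\begin{equation}\label{eq:osc}
\sum_{n=1}^Na_nx_n\geq(1-2\eta_j)N,\qquad\sum_{n=1}^{N'}a_nx_n\leq-(1-2\eta_j)N'.
\end{equation}

By (a), the measures $\mu_j$ converge weakly to an invariant and symmetric probability measure $\mu$ on $X=\Omega$. For fixed $S$ and $S'$, the convergence of $C_{\mu_j}(S,S',n)$ to $C_\mu(S,S',n)$ is uniform in $n$. Since $\mu_j\in\mathcal M$, it follows that $C_\mu(S,S',n)\to m_\mu(S)m_\mu(S')$ as $n\to+\infty$. The functions $\chi_S$ and their shifts span a dense subspace of $L^2(\mu)$, so $\mu$ is mixing. The set $E=\{x;\ x_0=1\}$ has measure $1/2$, and (b) gives, for $n\geq1$,
$$4\left|\mu(E\cap T^{-n}E)-\mu(E)^2\right|=|c_\mu(n)|\leq\sum_{j\geq1}\eta_j\veps(n)\leq\veps(n).$$

For $j'>j$, the function $\mathbf 1_{G_j}$ is a linear combination of the $2^{\ell_{j'}}$ functions $\chi_S$, $S\subset[0,\ell_{j'})$, with coefficients in $[-1,1]$. So (a) gives $|\mu_{j'}(G_j)-\mu_{j'-1}(G_j)|\leq2^{-j'}$, and therefore $\mu(G_j)\geq1-2^{1-j}$. Almost every $x$ thus belongs to $G_j$ for all large $j$, and \eqref{eq:osc} shows that
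\begin{equation}\label{eq:limits}
\limsup_N\frac1N\sum_{n=1}^Na_nx_n=1,\qquad\liminf_N\frac1N\sum_{n=1}^Na_nx_n=-1.
\end{equation}

Let $A=\{n;\ a_n=1\}$. If $n_{j-1}<N\leq n_j$, then $N\geq2^{j-1}$ and $\min(N,n_{j'})\leq2^{j'-j+1}N$ for $j'\leq j$. By (d),
$$\Big|\sum_{n=1}^Na_n\Big|\leq1+\sum_{j'=1}^j\big(1+\eta_{j'}\min(N,n_{j'})\big)\leq1+j+j2^{1-j}N=o(N).$$
Hence $A$ has density $1/2$. By Birkhoff's theorem we also have $\sum_{n\leq N}x_n=o(N)$ almost everywhere. Consequently, for almost every $x$,
$$M_{A,N}\mathbf 1_E(x)=\frac1{4A(N)}\sum_{n=1}^N(1+a_n)(1+x_n)=\frac12+\frac1{2N}\sum_{n=1}^Na_nx_n+o(1),$$
and \eqref{eq:limits} ends the proof.
\end{proof}

\section{Miscellaneous remarks}

\subsection{Open questions}
Theorem \ref{thm:bad} shows that Theorem \ref{thm:thin} is sharp when $\psi=2$. We have not proved this for unbounded $\psi$.

\begin{question}
Is the series of Theorem \ref{thm:thin} the optimal one when $\psi$ is unbounded?
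\end{question}

In the construction, the rate $\veps$ is obtained for the generating set $E$. For the other cylinder sets we only get mixing. The reason is that every pattern gives exactly the right mean to $x_0$, but only approximately the right frequencies to longer words.

\begin{question}
In Theorem \ref{thm:bad}, can one require $c_f(n)=O(\veps(n))$ for a dense set of functions $f$ with zero mean?
\end{question}

\subsection{Uniform distribution}
Lemma \ref{lem:sampling} also gives a counterpart, for dense sequences, of the result of Lyons \cite{Ly86} on normal numbers.

\begin{corollary}
Let $\sigma$ be a probability measure on $\TT$ with $\re\hat\sigma(n)\leq\veps(n)$ for $n\geq1$, where the rate $\veps$ satisfies \eqref{eq:series}. If $A$ has positive lower density, then $(nt)_{n\in A}$ is uniformly distributed modulo $1$ for $\sigma$-almost every $t$.
\end{corollary}

\begin{proof}
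Fix $b>1$, let $N_k=\lceil b^k\rceil$ and let $P_k(t)=N_k^{-1}\sum_{n\in A,\,n\leq N_k}e(nt)$. Applying Lemma \ref{lem:sampling} to the blocks of indices used in the proof of Theorem \ref{thm:good}, we get
$$\sum_i\int\min\Big(1,\sum_{2^i\leq k<2^{i+1}}|P_k|^2\Big)d\sigma<+\infty.$$
So $P_k(t)\to0$ for $\sigma$-almost every $t$. Letting $b$ decrease to $1$, we find that $\sum_{n\in A,\,n\leq N}e(nt)=o(N)$ for $\sigma$-almost every $t$. For each $h\in\NN$, the image of $\sigma$ under $t\mapsto ht$ satisfies the same assumption as $\sigma$. The result now follows from Weyl's criterion.
\end{proof}

\end{document}
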